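\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\Ot}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Fs}{\mathcal F}
\newcommand{\G}{\mathscr G}
\newcommand{\Ht}{\mathscr H}
\newcommand{\Eis}{\mathfrak I}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}

\title{Eisenstein Deformation Rings without Breuil Modules}
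\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Calegari's theorem that certain Eisenstein
Hecke algebras of level $\Gamma_0(p^2)$ are universal deformation rings
and are discrete valuation rings, which answered a question of Gross
and Lubin. The original proof uses Breuil modules to compute extensions
of finite flat group schemes over a highly ramified base. We replace
these computations by an estimate for the valuation of one point of a
group scheme of order $p$.
\end{abstract}

\section{Introduction}

In \cite{Cal}, Calegari studied the deformations of a non-split
representation
$$\rhobar=\begin{pmatrix}\chi^k&*\\0&\chi^{1-k}\end{pmatrix} \bmod p$$
which have cyclotomic determinant $\chi$, are unramified outside $p$,
and become finite flat over a field $K/\Q_p$ of ramification index
$p+1$. His main theorem (Theorem~2.6 there) identifies the universal
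deformation ring $R$ with an Eisenstein component of the Hecke algebra
of level $\Gamma_0(p^2)$, and shows that it is a discrete valuation
ring. This settled a question of Gross and Lubin~\cite{GL}.

The difficulty is to exclude upper triangular deformations, since $K$ is
too ramified for Raynaud's uniqueness theorem to apply. Calegari treats
two coefficient rings separately. For $\F_p[x]/x^2$ he uses Savitt's
computations of Breuil modules with descent data. For $\Z/p^2\Z$ he
determines, by a long calculation over a divided power ring, when two
group schemes of order $p$ have an extension not killed by $p$.

\medskip

We prove the same theorem without computing any extension of group
schemes, and without knowing that finite flat models are unique. The
argument rests on three observations.
\begin{itemize}
\item[(i)] The universal deformation is upper triangular modulo one of
its matrix entries $t$, and $t$ is a polynomial in traces.
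\item[(ii)] The two diagonal characters modulo $t$ are tamely ramified.
Otherwise a wild automorphism $g$ would move a point $P$ of a finite
flat model by so little that $gP-P$ would lie too close to the origin
in a group scheme of order $p$.
\item[(iii)] The product of these characters is $\chi$, which is tame
only in characteristic $p$. Hence $t$ divides $p$.
\end{itemize}
The proof of (ii) needs only the Oort--Tate equation $X^p=\alpha X$.
Because of (iii), the case of $\Z/p^2\Z$, which occupies most of
\cite[\S5]{Cal}, needs no argument of its own.

\medskip

The plan of showing that the ideal of reducibility is principal and
maximal is Calegari's, and (i) is an explicit form of the arguments of
Ribet--Papier~\cite{RP} and Bella\"{\i}che--Chenevier~\cite{BC} on
which he relies. Comparing $gP$ with $P$ modulo an ideal is a familiar
device in the ramification theory of group schemes
(see \cite{Fontaine,Hattori}). What is new is the use of (ii) and (iii)
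in place of Breuil modules. Calegari's method was extended by
Berger--Klosin~\cite{BK} and Akers~\cite{Akers}, but to
Fontaine--Laffaille deformations over an unramified base, and the
recent theorems of Lang--M\"uller--Palvannan~\cite{LMP} at level
$\Gamma_0(N^2)$ have $N\ne p$. None of these covers the present case,
for which we know of no earlier proof other than that of \cite{Cal}.

As in \cite{Cal}, we take from Gross and Lubin the existence of the
relevant cusp forms and the potential good reduction of their abelian
varieties. For completeness we also prove the other $R=\T$ theorem of
\cite{Cal}, at level $\Gamma_1(p)$; the main theorem does not depend on
it. We neither use nor reprove the result on extensions of group
schemes \cite[Theorem~2.7]{Cal}.

\section{Results}

Let $p$ be an odd prime, and let $G$ be the Galois group of the maximal
extension of $\Q$ unramified outside $p$ and $\infty$. Fix embeddings
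of $\Qbar$ into $\Qbar_p$ and $\mathbf C$. Write
$\chi,\omega:G\to\Z_p^\times$ for the cyclotomic and Teichm\"uller
characters, and use the same letters for their images in any
$\Z_p$-algebra. All representations and cocycles are continuous.

Let $K/\Q_p$ be finite. Call a finite $\Z_p[G]$-module \emph{flat over
$K$} if its restriction to $\Gal(\Qbar_p/K)$ is the generic fibre of a
finite flat commutative group scheme over $\Ot_K$. This property passes
to direct sums and, by scheme-theoretic closure, to submodules and
quotients \cite[\S2.1]{Raynaud}. Consider a non-split representation
\begin{equation}\label{eq:rhobar}
\rhobar=\begin{pmatrix}\omega^i&*\\0&\omega^j\end{pmatrix}
:G\to\GL_2(\F_p),\qquad i-j\ \text{odd},
\end{equation}
and a character $\delta:G\to\Z_p^\times$ lifting its determinant. For
$A$ local artinian with residue field $\F_p$, let $\D(A)$ consist of
the deformations $G\to\GL_2(A)$ of $\rhobar$ which have determinant
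$\delta$ and are flat over $K$. If $\rhobar$ is itself flat over $K$,
as we shall check in our cases, then $\D$ is pro-represented by a
complete noetherian local ring $(R,\m)$ \cite[Theorem~1.1]{Ram}. We
write $\rho$ for the universal deformation.

\medskip

For the main theorem, let $0<k<p-1$ with
$k\ne1,\frac{p-1}2,\frac{p+1}2$; that is,
\begin{equation}\label{eq:k}
2k\not\equiv0,2\pmod{p-1}.
\end{equation}
Assume that $p$ divides neither of the Bernoulli numbers $B_{2k}$ and
$B_{p+1-2k}$. (As Kummer's congruences allow, indices are reduced
modulo $p-1$ to lie between $2$ and $p-3$.) Take $(i,j)=(k,1-k)$ and
$\delta=\chi$, and let $K$ have ramification index $p+1$.

\begin{df}
Write $\T$ for the Hecke algebra acting on $S_2(\Gamma_0(p^2))$, and
$\T_\Eis$ for its completion at the maximal ideal $\Eis$ that contains
$p$ and $T_\ell-\ell^k-\ell^{p-k}$ for every prime $\ell\ne p$.
\end{df}

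\begin{theorem}[{\cite[Theorem~2.6]{Cal}}]\label{thm:main}
There is an isomorphism $R\simeq\T_\Eis$ taking $\tr\rho(\Frob_\ell)$
to $T_\ell$ for all $\ell\neq p$, and these rings are discrete
valuation rings. When $p\equiv3\pmod 4$ and $k=(3p-1)/4$, they are
equal to $\Z_p$.
\end{theorem}

At level $\Gamma_1(p)$, let $2<k<p-1$ be even. Take $(i,j)=(0,k-1)$,
$\delta=\chi\omega^{k-2}$ and $K=\Q_p(\zeta_p)^+$, and suppose that
$\rhobar$ is unramified over $\Q(\zeta_p)$. Now $\T$ is generated by
the $T_\ell$, $\ell\ne p$, on $S_2(\Gamma_1(p))$, and $\Eis$ by $p$ and
the $T_\ell-1-\ell^{k-1}$. As in \cite[\S3.1]{Cal}, we assume the
following consequence of Vandiver's conjecture:
\begin{equation}\tag{H}\label{H}
\dim H^1(G,\F_p(\omega^n))\le1\qquad\text{for } n=\pm(i-j).
\end{equation}
(In the setting of Theorem~\ref{thm:main}, \eqref{H} is automatic; see
Lemma~\ref{lem:H}.)

\begin{theorem}\label{thm:gamma1}
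In this situation $R\simeq\T_\Eis$, and $R$ is generated over $\Z_p$ by
one element. It is a discrete valuation ring if
$p\,\|\,B_{2,\omega^{k-2}}$.
\end{theorem}

This is \cite[Theorem~2.3]{Cal}, without the assumption made there that
$p$ exactly divides $B_k$ or $B_{2,\omega^{k-2}}$. Both theorems follow
from our last result, which is proved in Section~\ref{sec:OT}
independently of the rest of the paper.

\begin{theorem}\label{thm:local}
Let $K/\Q_p$ have ramification index $e$ prime to $p$, and let $A$ be
local artinian with residue field $\F_p$. Let $\psi:G\to A^\times$ be a
character with residual character $\omega^j$, such that $A(\psi)$ is
flat over $K$. If $\psi\ne\omega^j$, then some integer $r$ satisfies
$$e-\frac ep<r\le e,\qquad r\equiv ej\pmod{p-1}.$$
In particular, $\psi=\omega^j$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $e=p+1$ and $2j\not\equiv2\pmod{p-1}$;
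\item[\rm(b)] $e=(p-1)/2$ and $j=0$.
\end{enumerate}
\end{theorem}

\section{Generalities on reducible representations}

In this section $\rhobar$ is any representation \eqref{eq:rhobar}
satisfying \eqref{H}. The ideas are standard
\cite{Ribet,RP,BC,Cal}, but we give the proofs.

\subsection{Modular deformations}

For a newform $f$ of weight two, let $A_f$ be its abelian variety,
$\Ot_f\subset\Qbar_p$ the ring of integers of its $p$-adic coefficient
field, and $\rho_f$ its $p$-adic representation. Recall that $\rho_f$
is irreducible \cite[Theorem~2.3]{RibetNeb} and is a summand of the
rational Tate module of $A_f$. Let $\Fs$ be a non-empty finite set of
such forms, of $p$-power level, such that
$$\det\rho_f=\delta,\qquad
\rhobar_f^{\,\mathrm{ss}}=\omega^i\oplus\omega^j,\qquad
A_f\text{ has good reduction over }K.$$
Let $\T_\Fs\subset\prod_{f\in\Fs}\Ot_f$ be the $\Z_p$-algebra generated
by the elements $T_\ell=(a_\ell(f))_f$ for $\ell\ne p$. It is non-zero,
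finite and free over $\Z_p$.

\begin{lemma}\label{lem:map}
The representation $\rhobar$ is flat over $K$, and there is a
homomorphism $R\to\prod_{f\in\Fs}\Ot_f$ taking $\tr\rho(\Frob_\ell)$ to
$T_\ell$.
\end{lemma}

\begin{proof}
By Ribet's lemma \cite[Proposition~2.1]{Ribet}, $\rho_f$ has a stable
lattice whose reduction is a non-split extension of $\omega^j$ by
$\omega^i$. By \eqref{H}, this reduction is exactly $\rhobar$ in a
suitable basis. Then $\rho_f$ takes values in $\GL_2(\Ot'_f)$, where
$\Ot_f'\subset\Ot_f$ is the inverse image of $\F_p$. Every finite
quotient of the Galois module $(\Ot'_f)^2$ is a subquotient of some
$A_f[p^n]$, and so is flat over $K$. Thus $\rhobar$ is flat over $K$,
and $\rho_f$ defines a map $R\to\Ot_f'$.
\end{proof}

\subsection{The element $t$}

Let $s\in G$ be a complex conjugation. For $n=\pm(i-j)$, let $Z_n$ be
the space of cocycles $G\to\F_p(\omega^n)$ that vanish at $s$. Since
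$\omega^n(s)=-1$, it contains no non-zero coboundary, so
$\dim Z_n\le1$. We may therefore choose $\sigma,\tau\in G$ such that
evaluation at $\sigma$ is injective on $Z_{i-j}$, and evaluation at
$\tau$ is injective on $Z_{j-i}$. Write
$$\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}\quad\text{in a basis with}
\quad\rho(s)=\begin{pmatrix}(-1)^i&0\\0&(-1)^j\end{pmatrix}.$$
The stable line of $\rhobar$ is the $(-1)^i$-eigenline of $s$, so
$\rho \bmod\m$ still has the shape \eqref{eq:rhobar}. If $\overline b$
denotes $b\bmod\m$, then $\omega^{-j}\overline b$ is a non-zero element
of $Z_{i-j}$. Hence $b(\sigma)$ is a unit, and we rescale a basis
vector to make $b(\sigma)=1$. Put $t=c(\tau)\in\m$. The identities
\begin{equation}\label{eq:traces}
t=a(\sigma\tau)-a(\sigma)a(\tau),\qquad
2a(g)=\tr\rho(g)+(-1)^i\tr\rho(sg)
\end{equation}
express $t$ as a polynomial in traces.

\begin{lemma}\label{lem:t}
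We have $c\equiv0\pmod t$, so that $a$ and $d$ are characters
modulo~$t$. If these characters take values in the image of $\Z_p$,
then $\m=(p,t)$, and the map of Lemma~\ref{lem:map} has image $\T_\Fs$.
\end{lemma}

\begin{proof}
Let $C$ be the ideal generated by the values of $c$, and let $\lambda$
be an $\F_p$-linear form on $C/(\m C+tR)$. The relation
$c(gg')=c(g)a(g')+d(g)c(g')$ shows that
$\omega^{-i}\cdot(\lambda\circ c)$ lies in $Z_{j-i}$. It vanishes at
$\tau$, so $\lambda=0$. By Nakayama's lemma, $C=(t)$.

Now make the assumption on $a$ and $d$. If $\m\ne(p,t)$, there is a
surjection $R/t\to\F_p[x]/x^2$, and it carries $\rho$ to
$$\begin{pmatrix}\omega^i&\overline b+xb_1\\0&\omega^j\end{pmatrix},
\qquad\text{with } \omega^{-j}b_1\in Z_{i-j}.$$
Since $b(\sigma)=1$, we have $b_1(\sigma)=0$, and so $b_1=0$. The same
deformation is then induced by $R\to\F_p\subset\F_p[x]/x^2$, which
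contradicts universality. Thus $\m=(p,t)$, and $t$ topologically
generates $R$ over $\Z_p$. By the Chebotarev density theorem all traces
map into $\T_\Fs$, and by \eqref{eq:traces} so does $t$. The image of
$R$ therefore lies in $\T_\Fs$, and it contains every $T_\ell$.
\end{proof}

\section{Deformations of level $\Gamma_0(p^2)$ and $\Gamma_1(p)$}

\subsection{Level $\Gamma_0(p^2)$}

We work in the setting of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:H}
Hypothesis \eqref{H} holds.
\end{lemma}

\begin{proof}
Let $n=\pm(2k-1)$. Then $n$ is odd, and $n\not\equiv1\pmod{p-1}$ by
\eqref{eq:k}. By local duality and the Euler characteristic formula,
$H^1(\Q_p,\F_p(\omega^n))$ has dimension one. A non-zero global class
that is trivial at $p$ would cut out an unramified extension of
$\Q(\zeta_p)$, making $\F_p(\omega^n)$ a quotient of the class group.
By Herbrand's theorem \cite[Theorem~6.17]{Wash} this forces
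$p\mid B_{p-n}$, which we have excluded for both values of $n$.
\end{proof}

Let $\Fs$ be the set of newforms of weight two, trivial character and
level dividing $p^2$ with $a_\ell(f)\equiv\ell^k+\ell^{p-k}$ modulo the
maximal ideal of $\Ot_f$ for all $\ell\ne p$. We use two results of
Gross and Lubin \cite{GL}, in the form in which they are used in
\cite[\S4.2]{Cal}. Under our hypotheses on $k$:
\begin{enumerate}
\item The set $\Fs$ is non-empty; that is, the maximal ideal $\Eis$
exists.
\item For $f\in\Fs$, the variety $A_f$ acquires good reduction over an
extension of $\Q_p$ whose ramification index divides $p+1$
\cite[Corollary~12.5]{GL}.
\end{enumerate}
Such an extension is tame and so lies in $K^\ur$. Hence $A_f$ has good
reduction over $K$, and Lemma~\ref{lem:map} applies. Since $J_0(p)$ has
toric reduction, each $f\in\Fs$ has level exactly $p^2$ and is
therefore killed by $U_p$. It follows that $\T_\Eis=\T_\Fs$.

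\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be an artinian quotient of $R/t$. The modules $A(a)$ and $A(d)$
are a submodule and a quotient of $\rho\otimes A$, so they are flat
over $K$. By \eqref{eq:k}, Theorem~\ref{thm:local}(a) applies with
both $j=k$ and $j=1-k$. As $A$ is arbitrary,
$$a\equiv\omega^k,\qquad d\equiv\omega^{1-k},\qquad
\chi=\det\rho\equiv\omega\pmod t.$$
Evaluating the last congruence at an element on which $\chi$ takes the
value $1+p$, we find that $p\in(t)$. Lemma~\ref{lem:t} now shows that
$\m=(t)$ and that $R$ surjects onto $\T_\Eis$. As $p$ is not nilpotent
in $\T_\Eis$, its divisor $t$ is not nilpotent in $R$. So $R$ is a
discrete valuation ring. Its proper quotients are finite, and therefore
$R\simeq\T_\Eis$.

\medskip

Finally, let $p\equiv3\pmod4$ and $k=(3p-1)/4$; note that $p>3$. Since
$\T_\Eis$ is a discrete valuation ring, it suffices to find one form in
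$\Fs$ with eigenvalues in $\Z_p$. We use the canonical Hecke character
of $F=\Q(\sqrt{-p})$ (see \cite{Gross}), which may be written down
$p$-adically as follows.

The class number $h$ of $F$ is less than $p$ by Dirichlet's formula.
Decompose a unit of $\Z_p[\sqrt{-p}]$ as
$\alpha=\omega(\alpha)\langle\alpha\rangle$, where
$\omega(\alpha)\in\mu_{p-1}$ and $\langle\alpha\rangle$ lies in the
pro-$p$ group of principal units, in which $h$-th roots exist uniquely.
For an ideal $\fa$ of $F$ prime to $p$, with $\fa^h=(\alpha)$, put
$$\varphi(\fa)=\omega(N\fa)^k\,\langle\alpha\rangle^{1/h}.$$
This is independent of the sign of $\alpha$, and is multiplicative in
$\fa$. Since $2k-1=3(p-1)/2$,
$$\varphi((\beta))=\omega(\beta)^{2k}\langle\beta\rangle
=\omega(\beta)^{(p-1)/2}\,\beta .$$
Thus $\varphi$ has algebraic values, and is a Hecke character of
conductor $(\sqrt{-p})$ and infinity type $(1,0)$. By the theorem of
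Hecke and Shimura \cite[Theorem~3.4]{RibetNeb},
$\sum\varphi(\fa)q^{N\fa}$ is a cuspidal eigenform of weight two, level
$p^2$ and character $n\mapsto\left(\frac np\right)\varphi((n))/n=1$. If
$\left(\frac\ell p\right)=-1$, then $\ell$ is inert and $a_\ell=0$. If
$\left(\frac\ell p\right)=1$, then
$(\ell)=\mathfrak l\overline{\mathfrak l}$, and
$a_\ell=\varphi(\mathfrak l)+\varphi(\overline{\mathfrak l})$ is the
trace of $\varphi(\mathfrak l)$ from $\Q_p(\sqrt{-p})$ to $\Q_p$. In
both cases $a_\ell\in\Z_p$, and
\[
a_\ell\equiv\ell^k+\left(\frac\ell p\right)\ell^k
\equiv\ell^k+\ell^{p-k}\pmod p.\qedhere
\]
\end{proof}

\subsection{Level $\Gamma_1(p)$}

Here $t$ need not divide $p$, so we compute $R/t$ and $\T_\Eis/t$ and
compare them. This way of concluding is due to Berger and
Klosin~\cite{BK}; the two computations follow Ribet and Herbrand.

Put $\eps=\omega^{k-2}$ and $B=B_{2,\eps}\ne0$. Herbrand's theorem and
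the congruence $B/2\equiv B_k/k\pmod p$ give $p\mid B$. Fix a prime $u$
which is a primitive root modulo $p$.

\begin{lemma}\label{lem:eis}
There is a surjection $\T_\Eis\to\Z_p/B$ taking $T_\ell$ to
$1+\ell\eps(\ell)$.
\end{lemma}

\begin{proof}
The Eisenstein series of weight two, level $p$ and character $\eps$ are
spanned by $E=-B/4+q+\cdots$ and $E'=q+\cdots$, with
$T_\ell$-eigenvalues $1+\ell\eps(\ell)$ and $\ell+\eps(\ell)$. By
\cite[Theorem~3.3]{Ribet} there is a form $\Phi\in1+q\Z_p[[q]]$ of the
same weight, level and character. The form $E+B\Phi/4$ has no constant
term, so it is a cusp form plus a multiple of $E'$. Applying
$T_u-u-\eps(u)$ gives a cusp form congruent modulo $B$ to
$(u-1)(\eps(u)-1)E$, a unit multiple of $E$. The action of $\T$ on this
form modulo $B$ gives the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma1}]
The set $\Fs$ of newforms belonging to $\Eis$ is non-empty by the
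lemma. They have character $\eps\ne1$, so by Deligne--Rapoport their
abelian varieties have good reduction over $K$ (see
\cite[\S4]{Ribet}). Theorem~\ref{thm:local}(b) gives $a\equiv1$, and
hence $d\equiv\delta$, modulo $t$. By Lemma~\ref{lem:t}, $\m=(p,t)$ and
$R$ surjects onto $\T_\Eis$. The map to $\Z_p/B$ sends $\tr\rho$ to
$1+\delta$, so it kills $t$ by \eqref{eq:traces}. We obtain surjections
\begin{equation}\label{eq:chain}
\Z_p\to R/t\to\T_\Eis/t\to\Z_p/B.
\end{equation}

Suppose that $\Z/N\Z$ is a quotient of $R/t$, with $N=p^n>1$. We claim
that $N\mid B$. The corresponding deformation $V$ is an extension of
$(\Z/N\Z)(\delta)$ by $\Z/N\Z$. Let $V^0\subset V$ come from the
identity component of a finite flat model. By Lemma~\ref{lem:OT} below,
any model of the trivial module $\F_p$ has $r=0$ and is \'etale, so
$V^0\cap\Z/N\Z=0$. Over $K$ the module $V/V^0$ is unramified and
$\omega^{k-1}$ is ramified, so $V^0$ surjects onto $(\Z/N\Z)(\delta)$.
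Thus $V$ splits over $K$. The restriction of $b$ to $\Q(\zeta_N)$ is
therefore an everywhere unramified homomorphism to $\Z/N\Z$. It is
surjective because $\rhobar$ has non-abelian image. Hence
$(\Z/N\Z)(\delta^{-1})$ is a quotient of the class group of
$\Q(\zeta_N)$.

Let $m$ run over the integers prime to $p$ with $0<m<N$, and let $[m]$
be the automorphism $\zeta_N\mapsto\zeta_N^m$. By Stickelberger's
theorem \cite[\S6.2]{Wash}, $\sum\lfloor um/N\rfloor[m]^{-1}$ kills the
class group. So $N$ divides $S=\sum\lfloor um/N\rfloor m\,\eps(m)$.
Replacing $m$ by $um-N\lfloor um/N\rfloor$ in the formula
$NB=\sum\eps(m)m^2$ gives
$$(u^2\eps(u)-1)B\equiv2u\,\eps(u)S\equiv0\pmod N.$$
The first factor is congruent to $u^k-1$ modulo $p$, so it is a unit,
and the claim follows.

The last two maps in \eqref{eq:chain} are thus isomorphisms. In
particular $\T_\Eis/t$ is finite, so $t$ is not a zero divisor in
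$\T_\Eis$. The kernel $J$ of $R\to\T_\Eis$ lies in $(t)$, whence $J=tJ$
and $J=0$. Therefore $R\simeq\T_\Eis$, and $R=\Z_p[t]$. If $p\,\|\,B$
then $\m=(t)$, and $R$ is a discrete valuation ring.
\end{proof}

\section{Oort--Tate Group Schemes}\label{sec:OT}

It remains to prove Theorem~\ref{thm:local}. Let $K/\Q_p$ have
ramification index $e$ prime to $p$, and let $v$ be the valuation on
$\Qbar_p$ with $v(p)=1$.

\subsection{Two valuations}

By \cite{OT}, a finite flat group scheme of order $p$ over $\Ot_K$ has
the form
$$\G=\Spec\Ot_K[X]/(X^p-\alpha X),\qquad\alpha\mid p,$$
where the origin is $X=0$, and multiplication by $m\in\F_p^\times$
multiplies $X$ by the Teichm\"uller lift of $m$. Put $r=e\,v(\alpha)$,
an integer between $0$ and $e$. The coordinate $x$ of a non-zero point
satisfies $x^{p-1}=\alpha$, so
\begin{equation}\label{eq:r}
r=e(p-1)\,v(x).
\end{equation}

\begin{lemma}\label{lem:OT}
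If $\G$ has generic fibre $\F_p(\omega^j)$, then
$r\equiv ej\pmod{p-1}$.
\end{lemma}

\begin{proof}
The group $\Gal(\Qbar_p/K)$ acts on $x$ through $\omega^j$, and on
$\pi=(-p)^{1/(p-1)}$ through $\omega$. So $x/\pi^j\in K^\times$, and
$v(x)\in\frac j{p-1}+\frac1e\Z$. Now use \eqref{eq:r}.
\end{proof}

Let $\zeta$ be a primitive $p^2$-th root of unity, and let
$M=K^\ur(\zeta)$. Since $p\nmid e$, the degree of $M/K^\ur$ is
divisible by $p$. So there is an element $g\in\Gal(M/K^\ur)$, of order
$p$, with $g\zeta=\zeta^{1+p}$.

\begin{lemma}\label{lem:wild}
For every $y\in\Ot_M$ we have $v(gy-y)>1/p$.
\end{lemma}

\begin{proof}
The extension $M/\Q_p^\ur(\zeta)$ is tame, of some degree $n$ prime to
$p$, so $M$ has a uniformizer $\varpi$ with $\varpi^n=\zeta-1$. Let
$w=g\varpi/\varpi$. Since $w\cdot gw\cdots g^{p-1}w=1$ and $g$ acts
trivially on the residue field, $w$ reduces to a $p$-th root of unity,
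that is, to $1$. As $p\nmid n$,
$$v(w-1)=v(w^n-1)=v\left(\frac{\zeta(\zeta^p-1)}{\zeta-1}\right)
=\frac1{p-1}-\frac1{p(p-1)}=\frac1p.$$
Hence $v(g\varpi-\varpi)>1/p$. Every $y\in\Ot_M$ is a polynomial in
$\varpi$ over the integers of $\Q_p^\ur$, so $g\varpi-\varpi$ divides
$gy-y$.
\end{proof}

\subsection{Finite flat characters}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By the Kronecker--Weber theorem, $\psi$ factors through
$$\Gal(\Q(\zeta_{p^\infty})/\Q)=\mu_{p-1}\times(1+p\Z_p).$$
It agrees with $\omega^j$ on the first factor, whose order is prime to
$p$. If $\psi\ne\omega^j$, then the topological generator $\gamma=1+p$
of the second factor has $\psi(\gamma)\ne1$. The non-zero ideal
$(\psi(\gamma)-1)A$ contains a non-zero element $Q$ killed by the
maximal ideal of $A$. Write
$$Q=\gamma P-P,\qquad P\in A(\psi).$$
Then $Q$ spans a submodule isomorphic to $\F_p(\omega^j)$. In
particular $\gamma Q=Q$, and so $\gamma^pP=P+pQ=P$. Thus $P$ is defined
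over $\Q(\zeta)\subset M$, and $gP=\gamma P$.

Let $\Ht$ be a finite flat model of $A(\psi)$ over $\Ot_K$. Let
$\G\subset\Ht$ be the scheme-theoretic closure of the subgroup
generated by $Q$; it is finite flat of order $p$. Since $\Ht$ is
finite, $P$ extends to a point of $\Ht(\Ot_M)$. Let
$\fa=\{y\in\Ot_M:v(y)>1/p\}$. By Lemma~\ref{lem:wild}, $gP$ and $P$
have the same image in the group $\Ht(\Ot_M/\fa)$, so $Q$ has image
zero. As $\G$ is a closed subscheme of $\Ht$, the image of $Q$ in
$\G(\Ot_M/\fa)$ is also zero. This says that the Oort--Tate coordinate
$x$ of $Q$ satisfies $v(x)>1/p$. By \eqref{eq:r} and
Lemma~\ref{lem:OT},
$$e-\frac ep<r\le e,\qquad r\equiv ej\pmod{p-1}.$$

If $e=p+1$, the inequalities leave only $r=p$ and $r=p+1$. The
congruence reads $r\equiv2j\pmod{p-1}$, so $r$ is even. Hence $r=p+1$
and $2j\equiv2\pmod{p-1}$, which proves (a). If $e=(p-1)/2$ and $j=0$,
then $r$ is a positive multiple of $p-1$ not exceeding $(p-1)/2$. This
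is impossible, which proves (b).
\end{proof}

\end{document}
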